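\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Representation of Kleene Algebras by Rough Sets]{Representation of Kleene Algebras and Involution Lattices by Rough Sets Determined by Reflexive Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise, up to isomorphism, all lattices with an involution that occur as the rough set algebra $\mathbb{RS}$ of a reflexive relation: they are the complete ones satisfying two first-order conditions. It follows that every completely distributive Kleene algebra, and in particular every finite Kleene algebra, is isomorphic to some $\mathbb{RS}$. We also determine exactly which Nelson algebras are rough set algebras, both for reflexive and for arbitrary binary relations.
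\end{abstract}

\maketitle

\section{Introduction} \label{Sec:Intro}

Kleene algebras are distributive lattices with a negation weaker than the Boolean complement. They include the Nelson algebras, which model constructive logic with strong negation. By a classical theorem of A.~Lindenbaum and A.~Tarski, the powerset algebras are, up to isomorphism, the complete atomic Boolean algebras. Here we give a description of the same kind for the rough set algebras of reflexive relations.

The theory of rough sets goes back to Z.~Pawlak \cite{Pawl82}, who approximated sets by means of an equivalence. His definitions make sense for any binary relation $R$ on a set $U$. Writing $R(x) = \{ y \mid x \, R \, y \}$, one assigns to $X \subseteq U$ its \emph{lower} and \emph{upper approximations}
\[
X^\DOWN = \{x \in U \mid R(x) \subseteq X \}
\quad \mbox{and} \quad
X^\UP = \{x \in U \mid R(x) \cap X \neq \emptyset \},
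\]
and its \emph{rough set} $\mathcal{A}(X) = (X^\DOWN,X^\UP)$. We write $\mathbb{RS}$ for the set
\[
RS = \{ \mathcal{A}(X) \mid X \subseteq U \}
\]
equipped with coordinatewise inclusion and with the order-reversing involution $c \colon \mathcal{A}(X) \mapsto \mathcal{A}(U \setminus X)$.

J.~J\"arvinen and S.~Radeleczki proved in \cite{JR11} that the algebras $\mathbb{RS}$ of quasiorders are, up to isomorphism, the Nelson algebras defined on algebraic lattices. In \cite{JR18}, they showed that tolerances induced by irredundant coverings yield the regular pseudocomplemented Kleene algebras defined on algebraic lattices. Without algebraicity, there are embedding theorems. Every Nelson algebra is a subalgebra of $\mathbb{RS}$ for some quasiorder \cite{JR14a}, and A.~Kumar and M.~Banerjee \cite{KuBa17} embedded every Kleene algebra in $\mathbb{RS}$ for some equivalence.

For a reflexive relation, $RS$ may be a non-distributive lattice, or no lattice at all. D.~Umadevi \cite{Uma15} described its Dedekind--MacNeille completion, which we denote, together with the extended involution, by $\mathrm{DM}(\mathbb{RS})$. J\"arvinen and Radeleczki \cite{JR23} showed that this completion is a paraorthomodular pseudo-Kleene algebra, and that some pseudo-Kleene algebras do not arise in this way. In \cite{JR25,JR26}, they found conditions on $R$ under which it is a Nelson algebra, a regular pseudocomplemented Kleene algebra or a double Stone algebra on a spatial, completely distributive lattice. Our aim is to settle the converse question, namely, which abstract algebras are obtained.

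An \emph{involution lattice} $\mathbb{A} = (A,\vee,\wedge,c,0,1)$ is a bounded lattice, not necessarily distributive, with an order-reversing map $c$ such that $c(c(x)) = x$. We call $p \in A$ \emph{decisive} if $p \neq 0$ and
\[
p \leq x \quad \mbox{or} \quad p \leq c(x) \qquad \mbox{for every } x \in A.
\]
In a Boolean algebra, the decisive elements are the atoms. Let $\PP$ be the set of decisive elements, let $P(x) = \{ p \in \PP \mid p \leq x\}$, and consider the following conditions, where $x$ and $y$ range over $A$:
\begin{enumerate}[({P}1)]
\item if $P(x) \subseteq P(y)$ and $P(c(y)) \subseteq P(c(x))$, then $x \leq y$;
\item if $P(x) \cup P(y) = \PP$, then $P(z) = P(x)$ and $P(c(z)) \subseteq P(y)$ for some $z \in A$.
\end{enumerate}
Our main result is the following representation theorem.

\begin{theorem} \label{Thm:MAIN}
For any involution lattice $\mathbb{A}$, the following are equivalent:
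\begin{enumerate}[\rm (a)]
\item $\mathbb{A} \cong \mathbb{RS}$ for some reflexive relation;
\item $\mathbb{A} \cong \mathrm{DM}(\mathbb{RS})$ for some binary relation;
\item $\mathbb{A}$ is complete and satisfies {\rm (P1)} and {\rm (P2)}.
\end{enumerate}
\end{theorem}

From this we derive two extensions of the representation theorem of \cite{JR11}. In the first one, the Nelson axiom is dropped and algebraicity is weakened to complete distributivity. The second one gives the exact hypothesis for Nelson algebras. By the result of \cite{JR11} quoted above, the relation cannot be required to be transitive in either of them.

\begin{theorem} \label{Thm:Kleene}
Every completely distributive Kleene algebra is isomorphic to $\mathbb{RS}$ for some reflexive relation.
\end{theorem}

\begin{theorem} \label{Thm:Nelson}
A Nelson algebra $\mathbb{A}$ is isomorphic to $\mathbb{RS}$ for some reflexive relation if and only if it is complete and every element below $\bigwedge \{ x \vee c(x) \mid x \in A\}$ is a join of decisive elements.
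\end{theorem}

Section~\ref{Sec:Preliminaries} collects the definitions and the known results on which we rely. Decisive elements are studied in Section~\ref{Sec:Decisive}. In Section~\ref{Sec:RoughSets}, we verify (P1) and (P2) for rough sets, and show that for a reflexive relation, $RS$ is complete as soon as it is a lattice. The three theorems are proved in Section~\ref{Sec:Representation}. In Section~\ref{Sec:Arbitrary}, we characterise the Nelson algebras given by arbitrary binary relations, and represent every Nelson algebra by a quasiorder together with a field of sets.

\section{Preliminaries} \label{Sec:Preliminaries}

For general lattice theory we refer to \cite{DaPr02}. The complement of a set $X$ in the universe under discussion is written $X'$. Universes may be empty. By an isomorphism of ordered sets with an involution we mean an order-isomorphism commuting with $c$.

A \emph{Kleene algebra} is a distributive involution lattice in which $x \wedge c(x) \leq y \vee c(y)$ holds identically. In a complete Kleene algebra, we set
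\[
\beta = \bigwedge \{ x \vee c(x) \mid x \in A \}.
\]
Then $c(\beta) = \bigvee \{ x \wedge c(x) \mid x \in A\} \leq \beta$, and every decisive element is below $\beta$.

The greatest $x$ with $a \wedge x \leq b$, when it exists, is denoted by $a \Rightarrow b$. A \emph{Heyting algebra} is a bounded lattice in which it always exists, and there we write $\neg a = a \Rightarrow 0$. As in \cite{Cign86,JR11}, a \emph{Nelson algebra} is a Kleene algebra in which $a \to b = a \Rightarrow (c(a) \vee b)$ exists for all $a,b$, and
\begin{equation} \label{Eq:Nelson} \tag{N}
(x \wedge y) \to z = x \to (y \to z).
\end{equation}
Note that $a \to b = 1$ if and only if $a \leq c(a) \vee b$. Since $\to$ is determined by the order and $c$, it is preserved by isomorphisms.

Let $H$ be a Heyting algebra, and let $F$ be a filter of $H$, possibly improper, which contains $a \vee \neg a$ for all $a \in H$. The set
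\[
N_F(H) = \{ (a,b) \in H \times H \mid a \wedge b = 0 \mbox{ and } a \vee b \in F \}
\]
is a sublattice of the product of $H$ with its dual, and it carries the involution $c(a,b) = (b,a)$. The next theorem is due to A.~Sendlewski.

\begin{theorem}\cite{Send90} \label{Thm:Sendlewski}
Up to isomorphism, the Nelson algebras are precisely the algebras $N_F(H)$.
\end{theorem}

A complete lattice is \emph{completely distributive} if arbitrary meets distribute over arbitrary joins. An element $q \neq 0$ is \emph{join-prime} if $q \leq x \vee y$ implies $q \leq x$ or $q \leq y$. We need two standard facts; for (a), see \cite[Theorem~I-3.16]{GHK03}, and (b) was proved by G.~N.~Raney \cite{Raney60}.

\begin{lemma} \label{Lem:Raney}
Let $L$ be a completely distributive lattice.
\begin{enumerate}[\rm (a)]
\item Every element of $L$ is a join of join-prime elements.
\item If $a \nleq b$ in $L$, then there are $u,v \in L$ such that $a \nleq u$, $v \nleq b$, and every $t \in L$ satisfies $t \leq u$ or $v \leq t$.
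\end{enumerate}
\end{lemma}

Finally, if a subset $Q$ of a complete lattice $L$ is both join-dense and meet-dense, then $L$ is the Dedekind--MacNeille completion of $Q$, and all joins and meets existing in $Q$ agree with those of $L$; see \cite[Chapter~7]{DaPr02}.

\section{Decisive Elements of Kleene and Nelson Algebras} \label{Sec:Decisive}

We begin with arbitrary involution lattices. The set $\PP$ splits into the two parts
\[
\PP^- = \{ p \in \PP \mid p \leq c(p) \}
\quad \mbox{and} \quad
\PP^* = \{ p \in \PP \mid p \nleq c(p) \},
\]
which take over the roles of the sets $\mathcal{J}^-$ and $\mathcal{J}^*$ of completely join-irreducible elements in \cite{JR11}.

\begin{lemma} \label{Lem:Basic}
Let\/ $\mathbb{A}$ be an involution lattice and $x,y \in A$.
\begin{enumerate}[\rm (a)]
\item If $x \wedge c(y) \leq y$, then $P(x) \subseteq P(y)$.
\item If $p,q \in \PP$ and $p \neq q$, then $p \leq c(q)$.
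\item Each $p \in \PP^*$ is below exactly one of $x$ and $c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p \in P(x)$. Either $p \leq y$, or $p \leq c(y)$, and in the latter case $p \leq x \wedge c(y) \leq y$.

(b) If $p \nleq c(q)$, then also $q \nleq c(p)$. Hence $p \leq q$ and $q \leq p$.

(c) If $p \leq x$ and $p \leq c(x)$, then $p \leq x \leq c(p)$.
\end{proof}

\begin{lemma} \label{Lem:Pairs}
Let\/ $\mathbb{A}$ be a complete involution lattice satisfying {\rm (P1)} and {\rm (P2)}. If $a,b \in A$ are such that
\[
P(a) \cup P(b) = \PP \quad \mbox{and} \quad P(a) \cap P(b) \subseteq \PP^-,
\]
then $P(x) = P(a)$ and $P(c(x)) = P(b)$ for some $x \in A$.
\end{lemma}

\begin{proof}
Applying (P2) twice, we find $z,w \in A$ with
\[
P(z) = P(a), \quad P(c(z)) \subseteq P(b), \quad P(w) = P(b), \quad P(c(w)) \subseteq P(a).
\]
Thus $P(c(z)) \subseteq P(w)$ and $P(c(w)) \subseteq P(z)$, so $c(z) \leq w$ by (P1). Let
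\[
n = \bigvee (P(a) \cap P(b)) \quad \mbox{and} \quad x = z \wedge c(n).
\]
By Lemma~\ref{Lem:Basic}(b) and the definition of $\PP^-$, we have $p \leq c(q)$ for all $p \in \PP^-$ and $q \in \PP$. Therefore, every $q \in \PP$ satisfies $n \leq c(q)$, that is, $q \leq c(n)$. This gives $P(x) = P(z) = P(a)$.

Since $n \leq w$, we have $c(x) = c(z) \vee n \leq w$ and $P(c(x)) \subseteq P(b)$. Conversely, let $p \in P(b)$. If $p \in P(a)$, then $p \leq n \leq c(x)$. Otherwise $p \nleq x$, and again $p \leq c(x)$.
\end{proof}

For Kleene algebras, (P1) takes a simpler form.

\begin{lemma} \label{Lem:P1}
A complete Kleene algebra satisfies {\rm (P1)} if and only if $x = \bigvee P(x)$ for all $x \leq \beta$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $x \leq \beta$ and $y = \bigvee P(x)$. Then $y \leq x$ and $P(x) \subseteq P(y)$. Take $p \in P(c(y))$. If $p \leq x$, then $p \leq y \wedge c(y) \leq c(\beta) \leq c(x)$. If $p \nleq x$, then $p \leq c(x)$ as well. Hence $x \leq y$ by (P1).

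($\Leftarrow$) Suppose that $P(x) \subseteq P(y)$ and $P(c(y)) \subseteq P(c(x))$. The elements $x \wedge \beta$ and $c(y) \wedge \beta$ are joins of decisive elements, so $x \wedge \beta \leq y$ and $c(y) \wedge \beta \leq c(x)$. The second inequality gives $x \leq y \vee c(\beta) \leq y \vee \beta$. By distributivity, $x = (x \wedge y) \vee (x \wedge \beta) \leq y$.
\end{proof}

In the next proof, it is essential that a decisive element may be join-reducible. Joins of two atoms serve a similar purpose in the construction of \cite{JR18}.

\begin{proposition} \label{Prop:CD}
Every completely distributive Kleene algebra satisfies {\rm (P1)} and {\rm (P2)}.
\end{proposition}

\begin{proof}
A join-prime element below $\beta$ is decisive. Thus (P1) follows from Lemmas \ref{Lem:Raney}(a) and \ref{Lem:P1}.

Assume that $P(x) \cup P(y) = \PP$. A completely distributive lattice is a Heyting algebra, so we may set $z = \beta \Rightarrow x$. Since $z \wedge \beta = x \wedge \beta$, we have $P(z) = P(x)$. To obtain $P(c(z)) \subseteq P(y)$, it suffices to show that $c(z) \wedge \beta \leq y$.

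Suppose that this fails. By Lemma~\ref{Lem:Raney}(b), there are $u,v$ such that $c(z) \wedge \beta \nleq u$, $v \nleq y$, and every $t \in A$ satisfies $t \leq u$ or $v \leq t$. The choice $t = c(z) \wedge \beta$ shows that $v \leq \beta$. Moreover, $c(z) \nleq u$ gives $c(u) \nleq z$, which means that $c(u) \wedge \beta \nleq x$. By Lemma~\ref{Lem:Raney}(a), there are join-prime elements $q$ and $r$ with
\[
q \leq v, \quad q \nleq y, \qquad r \leq c(u) \wedge \beta, \quad r \nleq x.
\]
Both are below $\beta$, hence decisive, and for every $t \in A$,
\begin{equation} \label{Eq:Link} \tag{\dag}
q \leq t \quad \mbox{or} \quad r \leq c(t).
\end{equation}

We claim that $p = q \vee r$ is decisive. Let $p \nleq t$. If $q \nleq t$, then $q \leq c(t)$ because $q$ is decisive, and $r \leq c(t)$ by \eqref{Eq:Link}. If $r \nleq t$, then $r \leq c(t)$ because $r$ is decisive, and $q \leq c(t)$ by \eqref{Eq:Link} applied to $c(t)$. In both cases $p \leq c(t)$. So $p \in \PP$, although $p \nleq x$ and $p \nleq y$, a contradiction.
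\end{proof}

\begin{proposition} \label{Prop:NelsonP2}
In a Nelson algebra, {\rm (P1)} implies {\rm (P2)}.
\end{proposition}

\begin{proof}
Let $P(x) \cup P(y) = \PP$ and $z = c(x) \to 0 = c(x) \Rightarrow x$. Then $x \leq z$ and $z \wedge c(x) \leq x$, so $P(z) = P(x)$ by Lemma~\ref{Lem:Basic}(a).

For $w = x \vee y$, we have $P(c(w)) \subseteq \PP = P(w)$. Hence (P1) yields $c(w) \leq w$, that is, $c(w) \to 0 = 1$. By \eqref{Eq:Nelson},
\[
c(y) \to z = (c(y) \wedge c(x)) \to 0 = 1.
\]
This means that $c(y) \leq y \vee z$, or equivalently, $c(z) \wedge c(y) \leq y$. Now $P(c(z)) \subseteq P(y)$ by Lemma~\ref{Lem:Basic}(a).
\end{proof}

\section{Lattices of Rough Sets Determined by Reflexive Relations} \label{Sec:RoughSets}

It is convenient to write rough sets as pairs of disjoint sets, in the spirit of \cite{JPR13,JR14b}. An \emph{interior system} on a set $E$ is a family $\OO \subseteq \wp(E)$ which contains $E$ and is closed under arbitrary unions. Its members are called \emph{open}, and $X^\circ$ denotes the greatest open subset of $X \subseteq E$. The family $\OO$ is a complete lattice with $V \wedge W = (V \cap W)^\circ$.

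Let $S = \{ u \in E \mid \{u\} \in \OO \}$ and $d(X) = (X^\circ, (X')^\circ)$. We define
\begin{align*}
RS(\OO) &= \{ d(X) \mid X \subseteq E \}; \\
D(\OO) &= \{ (V,W) \in \OO \times \OO \mid V \cap W = \emptyset \mbox{ and } S \subseteq V \cup W \}.
\end{align*}
Clearly, $RS(\OO) \subseteq D(\OO)$. Both sets carry the involution $c(V,W) = (W,V)$ and the order
\[
(V,W) \leq (V_1,W_1) \iff V \subseteq V_1 \mbox{ and } W_1 \subseteq W.
\]

For a binary relation $R$ on $U$, let $\OO_R$ consist of all unions of sets of the form $R(x)$. This is an interior system on $E = \bigcup_{x \in U} R(x)$, and $E = U$ when $R$ is reflexive.

\begin{lemma} \label{Lem:Interior}
For any binary relation $R$, we have $\mathbb{RS} \cong RS(\OO_R)$. Every interior system equals $\OO_R$ for some binary relation $R$.
\end{lemma}

\begin{proof}
For $X \subseteq U$, the set $(X \cap E)^\circ$ is the union of all $R(x)$ contained in $X$. Thus $X^\DOWN \subseteq Y^\DOWN$ if and only if $(X \cap E)^\circ \subseteq (Y \cap E)^\circ$. As $U \setminus X^\UP = (U \setminus X)^\DOWN$, the map $\mathcal{A}(X) \mapsto d(X \cap E)$ is well defined and is an isomorphism. Given an interior system $\OO$ on $E$, let $U$ be the disjoint union of $E$ and $\OO$, and let $R = \{ (V,u) \mid u \in V \in \OO \}$. Then $\OO_R = \OO$.
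\end{proof}

The next lemma is Umadevi's description of the completion \cite{Uma15}, rewritten in our notation. We include its short proof.

\begin{lemma} \label{Lem:Completion}
For any interior system $\OO$, the ordered set $D(\OO)$ is the Dedekind--MacNeille completion of $RS(\OO)$, and
\[
\bigvee_{i \in I} (V_i,W_i) = \Big ( \bigcup_{i \in I} V_i, \big ( \bigcap_{i \in I} W_i \big )^\circ \Big ).
\]
\end{lemma}

\begin{proof}
The two sets on the right are open and disjoint. If $u \in S$ belongs to no $V_i$, then the open set $\{u\}$ is included in every $W_i$. So the pair belongs to $D(\OO)$, and it is clearly the least upper bound. In particular,
\begin{equation} \label{Eq:Join} \tag{$\star$}
\bigvee_{i \in I} d(X_i) = \Big ( \bigcup_{i \in I} X_i^\circ, \big ( \bigcap_{i \in I} X_i' \big )^\circ \Big ).
\end{equation}
Let $(V,W) \in D(\OO)$. Since $\{u\}^\circ = \emptyset$ for $u \notin V \cup W$, formula \eqref{Eq:Join} gives
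\[
(V,W) = d(V) \vee \bigvee \{ d(\{u\}) \mid u \notin V \cup W \}.
\]
Thus $RS(\OO)$ is join-dense. Being closed under $c$, it is also meet-dense.
\end{proof}

Let $x = (V,W)$ and $y = (V_1,W_1)$ be in $D(\OO)$. Then $x \wedge c(y) = (V \wedge W_1, W \cup V_1)$. If $W_1 \subseteq W$, the first coordinate is empty and $x \wedge c(y) \leq y$. Conversely, this inequality implies $W_1 \subseteq W \cup V_1$, and $W_1$ is disjoint from $V_1$. Therefore,
\begin{equation} \label{Eq:Second} \tag{\ddag}
W_1 \subseteq W \iff x \wedge c(y) \leq y.
\end{equation}

\begin{proposition} \label{Prop:Necessary}
For any interior system $\OO$, the involution lattice $D(\OO)$ satisfies {\rm (P1)} and {\rm (P2)}.
\end{proposition}

\begin{proof}
For $u \in E$, let $p_u = d(\{u\})$. For every $(V,W) \in D(\OO)$,
\[
p_u \leq (V,W) \iff u \notin W.
\]
Indeed, $W \subseteq (\{u\}')^\circ$ means that $u \notin W$, and in that case $\{u\}^\circ \subseteq V$, because $S \subseteq V \cup W$. It follows that $p_u$ differs from the least element $(\emptyset,E)$. As $u$ cannot belong to both $V$ and $W$, the element $p_u$ is decisive.

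Let $x = (V,W)$ and $y = (V_1,W_1)$. We have
\[
P(x) \subseteq P(y) \iff W_1 \subseteq W.
\]
Here ($\Rightarrow$) is seen by considering the elements $p_u$, and ($\Leftarrow$) follows from \eqref{Eq:Second} and Lemma~\ref{Lem:Basic}(a). Applying the same equivalence to $c(y)$ and $c(x)$, we obtain (P1).

Suppose that $P(x) \cup P(y) = \PP$. Each $p_u$ is below $x$ or $y$, so $W \cap W_1 = \emptyset$ and $W_1 \subseteq (W')^\circ$. By the above equivalence, $z = d(W') = ((W')^\circ, W)$ satisfies $P(z) = P(x)$ and $P(c(z)) \subseteq P(y)$.
\end{proof}

So far reflexivity has played no role. It enters through a colouring argument of N.~G.~de~Bruijn and P.~Erd\H{o}s \cite{BrEr51}.

\begin{proposition} \label{Prop:Four}
If $R$ is reflexive, then every element of\/ $\mathrm{DM}(\mathbb{RS})$ is a join of four rough sets. In particular, if $RS$ is a lattice, then it is complete and $\mathbb{RS} = \mathrm{DM}(\mathbb{RS})$.
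\end{proposition}

\begin{proof}
By Lemmas \ref{Lem:Interior} and \ref{Lem:Completion}, we may work in $D(\OO_R)$. For each $u \in U \setminus S$, we have $u \in R(u) \neq \{u\}$, so we can choose $f(u) \in R(u) \setminus \{u\}$. Consider the graph on $U$ whose edges are the sets $\{u,f(u)\}$. Any $k$ vertices span at most $k$ edges. Hence every non-empty finite subgraph has a vertex of degree at most two, and is $3$-colourable by induction. By \cite{BrEr51}, a graph is $3$-colourable if all its finite subgraphs are. Thus $U = C_1 \cup C_2 \cup C_3$, where no $C_i$ contains an edge.

Let $(V,W) \in D(\OO_R)$ and $Y_i = C_i \setminus (V \cup W)$. If $R(u) \subseteq Y_i$, then $u \in Y_i$ by reflexivity. So $u \notin S$ and $\{u,f(u)\} \subseteq C_i$, which is impossible. Therefore $Y_i^\circ = \emptyset$, and \eqref{Eq:Join} gives
\[
(V,W) = d(V) \vee d(Y_1) \vee d(Y_2) \vee d(Y_3).
\]
If $RS$ is a lattice, its finite joins agree with those of the completion, and so it is the whole completion.
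\end{proof}

\begin{example} \label{Exa:Four}
The number four cannot be lowered. Let $U$ be the disjoint union of $B = \{1,2,3\}$, $V = \{v_0,\ldots,v_3\}$ and $W = \{w_0,\ldots,w_3\}$. Define
\begin{gather*}
R(1) = \{1,2\}, \quad R(2) = \{2,3\}, \quad R(3) = \{3,1\}, \quad R(v_0) = V, \quad R(w_0) = W, \\
R(v_i) = V \cup \{i\}, \quad R(w_i) = W \cup \{i\} \qquad (i \in B).
\end{gather*}
Then $(V,W) \in D(\OO_R)$. Suppose that $(V,W) = \bigvee_k d(Z_k)$. As $V$ has no non-empty proper open subset, some $Z_k$ has interior $V$, and this $Z_k$ is disjoint from $B$. Every $i \in B$ lies in some $Z_k$, because $W \cup \{i\}$ is open. No $Z_k$ contains two elements of $B$, because $Z_k^\circ \subseteq V$. So at least four sets are needed.
\end{example}

\section{Proof of the Representation Theorem} \label{Sec:Representation}

The universe below is built from copies of the decisive elements. Duplicating elements in order to realise all admissible pairs is a device found also in \cite{JR11,KuBa17}.

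\begin{proof}[Proof of Theorem~\ref{Thm:MAIN}]
The implication (a)$\Rightarrow$(b) holds by Proposition~\ref{Prop:Four}. The implication (b)$\Rightarrow$(c) holds by Lemmas \ref{Lem:Interior} and \ref{Lem:Completion} and Proposition~\ref{Prop:Necessary}.

Assume (c). We set
\[
U = \{ (p,c(p),0) \mid p \in \PP^* \} \cup \{ (p,a,i) \in \PP^- \times A \times \{0,1\} \mid p \nleq a \}
\]
and define
\[
(p,a,i) \, R \, (q,b,k) \iff q \nleq a.
\]
Every $(p,a,i) \in U$ satisfies $p \nleq a$, so $R$ is reflexive. For $p \in \PP$, let $U_p$ be the set of triples in $U$ with first coordinate $p$. This is a singleton if $p \in \PP^*$, and it contains $(p,0,0)$ and $(p,0,1)$ if $p \in \PP^-$. For $a \in A$, let
\[
O(a) = \bigcup \{ U_p \mid p \in \PP \setminus P(a) \}.
\]
Then $R(p,a,i) = O(a)$, and $O(a) \subseteq O(b)$ if and only if $P(b) \subseteq P(a)$. By Lemma~\ref{Lem:Basic}(b), $R(p,c(p),0) = U_p$ for all $p \in \PP^*$.

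We first show that $\OO_R = \{ O(a) \mid a \in A\}$. Since $\bigcup_{j} O(a_j) = O(\bigwedge_{j} a_j)$, every open set is of this form. Conversely, let $p \in \PP \setminus P(a)$. If $p \in \PP^*$, then $U_p$ is open. If $p \in \PP^-$, then $U_p \subseteq R(p,a,0) = O(a)$. Hence $O(a)$ is a union of open sets. In particular, all open sets are unions of sets $U_p$, and
\[
S = \bigcup \{ U_p \mid p \in \PP^* \}.
\]

For $x \in A$, define
\[
\Phi(x) = (O(c(x)), O(x)).
\]
The map $\Phi$ commutes with $c$. The inequality $\Phi(x) \leq \Phi(y)$ says that $P(c(y)) \subseteq P(c(x))$ and $P(x) \subseteq P(y)$, so by (P1) it is equivalent to $x \leq y$. In view of Lemma~\ref{Lem:Interior}, it remains to prove that the range of $\Phi$ is $RS(\OO_R)$.

(i) Given $x \in A$, let
\[
X = \{ (p,a,0) \in U \mid p \leq x \} \cup \{ (p,a,1) \in U \mid p \nleq c(x) \}.
\]
For every $p \in \PP$, we have
\[
U_p \subseteq X \iff p \nleq c(x)
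\qquad \mbox{and} \qquad
U_p \subseteq X' \iff p \nleq x.
\]
For $p \in \PP^-$, this holds because $p \nleq c(x)$ implies $p \leq x$, and $p \nleq x$ implies $p \leq c(x)$. For $p \in \PP^*$, it follows from Lemma~\ref{Lem:Basic}(c). As open sets are unions of sets $U_p$, we get $X^\circ = O(c(x))$ and $(X')^\circ = O(x)$. Thus $\Phi(x) = d(X)$.

(ii) Given $X \subseteq U$, write $d(X) = (O(b),O(a))$. These two sets are disjoint, so $P(a) \cup P(b) = \PP$. Their union includes $S$, so $P(a) \cap P(b) \subseteq \PP^-$. The element $x$ provided by Lemma~\ref{Lem:Pairs} satisfies $\Phi(x) = d(X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Kleene} and \ref{Thm:Nelson}]
The former follows from Theorem~\ref{Thm:MAIN} and Proposition~\ref{Prop:CD}. The latter follows from Theorem~\ref{Thm:MAIN}, Proposition~\ref{Prop:NelsonP2} and Lemma~\ref{Lem:P1}.
\end{proof}

\begin{corollary} \label{Cor:Finite}
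Up to isomorphism, the finite Kleene algebras are exactly the distributive lattices $\mathbb{RS}$ determined by reflexive relations on finite sets. For an algebra with $n$ elements, a universe of at most $2n^2$ elements suffices.
\end{corollary}

\begin{proof}
A finite distributive lattice is completely distributive, and the above universe is a subset of $A \times A \times \{0,1\}$. Conversely, for $x = (V,W)$ and $y = (V_1,W_1)$ in $D(\OO_R)$, we have $x \wedge c(x) = (\emptyset, V \cup W) \leq (V_1 \cup W_1, \emptyset) = y \vee c(y)$.
\end{proof}

\begin{example} \label{Exa:Interval}
On the real line, let $x \, R \, y$ mean that $y < x + 1$. The members of $\OO_R$ are the intervals $(-\infty,t)$ with $-\infty \leq t \leq \infty$, and two of them are disjoint only if one is empty. For any non-empty $V \in \OO_R$, we have $d(V) = (V,\emptyset)$ and $d(V') = (\emptyset,V)$, while $d(\mathbb{Q}) = (\emptyset,\emptyset)$. Hence $\mathbb{RS}$ is isomorphic to $[0,1]$ with $c(x) = 1-x$. This lattice is not algebraic.

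Complete distributivity is not necessary either. Let $H$ be the lattice of open sets of $\mathbb{R}$ in its usual topology. The Nelson algebra $N_H(H)$ is complete, and $\beta = (\emptyset,\emptyset)$. The elements $(\emptyset,\mathbb{R} \setminus \{t\})$ are decisive, and every element below $\beta$ is a join of them. So Theorem~\ref{Thm:Nelson} applies, although the interval $[\beta,1] \cong H$ is not completely distributive.
\end{example}

\begin{example} \label{Exa:Independent}
Conditions (P1) and (P2) are independent, even for complete Kleene algebras. A non-trivial atomless complete Boolean algebra has $\PP = \emptyset$, so it satisfies (P2) but not (P1). In particular, complete distributivity cannot be replaced in Theorem~\ref{Thm:Kleene} by the distributivity of finite meets over arbitrary joins.

For the other direction, consider the Kleene algebra $[-1,1]^2$ with $c(s,t) = (-s,-t)$ and its subalgebra
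\[
A = \{ (s,t) \mid |s| < 1 \mbox{ or } st \geq 0 \}.
\]
The lattice $A$ is complete: the coordinatewise supremum of a subset either lies in $A$, or it is $(1,t)$ with $t < 0$, and then the join is $(1,0)$. Let $x = (0,-1)$ and $y = (-1,0)$. Apart from the least element, all elements below $x$ or $y$ are decisive. There are no others, because if $s,t > -1$ and $-1 < e < s$, then $(s,t)$ is below neither $(e,1)$ nor $(-e,-1)$. Since $\beta = (0,0)$, condition (P1) holds by Lemma~\ref{Lem:P1}. We have $P(x) \cup P(y) = \PP$. However, $P(z) = P(x)$ forces the second coordinate of $z$ to be $-1$, and $P(c(z)) \subseteq P(y)$ forces the first one to be $1$. As $(1,-1) \notin A$, condition (P2) fails.
\end{example}

\section{Representations of Arbitrary Nelson Algebras} \label{Sec:Arbitrary}

By Theorem~\ref{Thm:MAIN}, non-reflexive relations produce no further complete lattices. They do produce lattices which are not complete.

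\begin{example} \label{Exa:Ultrafilter}
Let $\mathcal{U}$ be a non-principal ultrafilter on a set $E$ and $\OO = \mathcal{U} \cup \{\emptyset\}$. Then $RS(\OO)$ consists of the pairs $(\emptyset,V)$ and $(V,\emptyset)$ with $V \in \mathcal{U}$, that is, it is the Nelson algebra $N_\mathcal{U}(\OO)$. The pairs $(\emptyset,V)$ have no join, because $\mathcal{U}$ has no least member. So reflexivity cannot be omitted from Proposition~\ref{Prop:Four}.
\end{example}

We do not classify the incomplete rough set lattices in general, but for Nelson algebras we can give a full answer. An element $m \neq 1$ of a Heyting algebra is called here \emph{pseudoprime} if $a \wedge b = 0$ implies $a \leq m$ or $b \leq m$. A topological space, possibly empty, is \emph{hereditarily irresolvable} if no non-empty subspace has two disjoint dense subsets. Equivalently, no two disjoint non-empty subsets have the same closure. The maximality argument in the following proof adapts E.~Hewitt's decomposition of topological spaces \cite{Hewitt43} to interior systems.

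\begin{theorem} \label{Thm:AnyRelation}
A Nelson algebra $N_F(H)$ is isomorphic to $\mathbb{RS}$ for some binary relation if and only if the following conditions hold:
\begin{enumerate}[\rm (a)]
\item $H$ is complete, and each of its elements is a meet of pseudoprime elements;
\item there is $r \in H$ such that $F = \{ a \in H \mid r \wedge \neg a = 0 \}$ and the interval $[0,r]$ is isomorphic to the lattice of open sets of a hereditarily irresolvable space.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Interior}, we may replace relations by interior systems.

\medskip\noindent
($\Rightarrow$) Let $\OO$ be an interior system on $E$, and let $\varphi \colon N_F(H) \to RS(\OO)$ be an isomorphism. By Lemma~\ref{Lem:Completion}, $RS(\OO)$ is a sublattice of $D(\OO)$. The computation leading to \eqref{Eq:Second} is valid also in $N_F(H)$. So in both algebras, $x \wedge c(y) \leq y$ holds exactly when the second coordinate of $y$ is below that of $x$. Every $b \in H$ is the second coordinate of $(\neg b,b)$, and every $W \in \OO$ is the second coordinate of $d(W')$. As $\varphi$ commutes with $c$, there is thus an order-isomorphism $h \colon H \to \OO$ such that
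\[
\varphi(a,b) = (h(a),h(b)).
\]
Hence $H$ is complete and $\OO$ is distributive. If $a \wedge b = 0$, then $h(a) \subseteq h(\neg b)$ is disjoint from $h(b)$.

For $u \in E$, let $M_u = (\{u\}')^\circ$. Of two disjoint open sets, at least one is included in $M_u$, so $h^{-1}(M_u)$ is pseudoprime. Each $V \in \OO$ equals $\bigwedge \{ M_u \mid u \notin V\}$. This proves (a).

Consider the closure operator $\overline{X} = ((X')^\circ)'$ on $E$. By Zorn's lemma, there is a pair $(X_0,X_1)$ of disjoint sets with the same closure which is maximal under coordinatewise inclusion. Let $C$ be this closure, $T = C'$ and $r = h^{-1}(T)$. By maximality:
\begin{equation} \label{Eq:Max} \tag{$\diamond$}
\mbox{if $Y_0,Y_1 \subseteq T$ are disjoint and $\overline{C \cup Y_0} = \overline{C \cup Y_1}$, then $Y_0 = Y_1 = \emptyset$.}
\end{equation}

Let $u \in T$ and $K = \overline{\{u\}} \setminus \{u\}$. If $u \in \overline{K}$, then $Y_0 = \{u\}$ and $Y_1 = K \cap T$ contradict \eqref{Eq:Max}. So $\overline{K} = K$, that is, $M_u \cup \{u\}$ is open. If $u$ belongs to open sets $V$ and $W$, then by distributivity,
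\[
M_u \cup \{u\} \subseteq (M_u \cup V) \wedge (M_u \cup W) = M_u \cup (V \wedge W),
\]
whence $u \in V \wedge W$. Consequently, $V \cap W$ is open whenever $V,W \in \OO$ and $W \subseteq T$. The open subsets of $T$ therefore form a topology on $T$, isomorphic to $[0,r]$, in which the closure of $Y \subseteq T$ is $\overline{Y} \cap T$. If $Y_0,Y_1 \subseteq T$ have the same closure in $T$, then $\overline{Y_0} = \overline{Y_1}$. So $T$ is hereditarily irresolvable by \eqref{Eq:Max}.

The open set $X_0^\circ$ is disjoint from $X_1$, hence from $\overline{X_1} = C \supseteq X_0$, and so it is empty. Thus $d(X_0) = (\emptyset,T)$, which shows that $r \in F$. If $r \wedge \neg a = 0$, then $a \geq r \wedge (a \vee \neg a)$ and $a \in F$. Conversely, let $a \in F$. Then $\varphi(a,0) = (h(a),\emptyset)$ equals $d(X)$ for some $X$. The open subset $G = h(r \wedge \neg a)$ of $T$ is disjoint from $X^\circ \cup (X')^\circ$. Hence both $G \cap X$ and $G \setminus X$ are dense in $G$, which forces $G = \emptyset$. So $r \wedge \neg a = 0$, and (b) holds.

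\medskip\noindent
($\Leftarrow$) Let $g$ be an isomorphism from $[0,r]$ onto the topology of a hereditarily irresolvable space $T$, and let $M$ be the set of pseudoprime elements above $r$. Let $E$ be the disjoint union of $T$ and $M \times \{0,1\}$. For $a \in H$, define
\[
h(a) = g(a \wedge r) \cup \{ (m,i) \in M \times \{0,1\} \mid a \nleq m \}.
\]
In a complete Heyting algebra, $a \mapsto a \wedge r$ preserves all joins. So $h$ turns joins into unions, and $\OO = h(H)$ is an interior system on $E = h(1)$. If $h(a) \subseteq h(b)$, then $a \wedge r \leq b$, and $a \leq b \vee r$ by (a). These inequalities give $a \leq b$, so $h$ is an order-embedding. Since the members of $M$ are pseudoprime, $a \wedge b = 0$ if and only if $h(a) \cap h(b) = \emptyset$. Also $h(a) \cap T = h(a \wedge r)$, so the open sets of the space $T$ belong to $\OO$. We show that $(a,b) \mapsto (h(a),h(b))$ maps $N_F(H)$ onto $RS(\OO)$.

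Let $X \subseteq E$ and $d(X) = (h(a),h(b))$. Then $a \wedge b = 0$. The open subset $h(r \wedge \neg(a \vee b))$ of $T$ is disjoint from $X^\circ \cup (X')^\circ$, so it is empty, as above. Hence $a \vee b \in F$.

Conversely, let $(a,b) \in N_F(H)$. We set
\[
Y = h(r \wedge \neg a) \cup (M \times \{0\})
\quad \mbox{and} \quad
X = h(a) \cup (Y \setminus h(b)).
\]
Then $h(a) \subseteq X$ and $h(b) \subseteq X'$.

Suppose that $h(e) \subseteq X$. Then $e \leq \neg b$, and $e \wedge r \wedge \neg a \leq r \wedge \neg(a \vee b) = 0$. So $h(e) \cap T$ is disjoint from $Y$, and is included in $h(a)$. If $(m,i) \in h(e)$, then $(m,1) \in X$, which gives $a \nleq m$. Thus $h(e) \subseteq h(a)$.

Suppose that $h(e) \subseteq X'$. Then $e \leq \neg a$, so $h(e) \cap T \subseteq Y \setminus X \subseteq h(b)$. If $(m,i) \in h(e)$, then $(m,0) \in Y \setminus X \subseteq h(b)$, which gives $b \nleq m$. Thus $h(e) \subseteq h(b)$.

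We conclude that $d(X) = (h(a),h(b))$.
\end{proof}

Finally, all hypotheses on the algebra disappear if one approximates only the members of a field of sets, just as for Boolean algebras in Stone's theorem. This strengthens the embedding theorem of \cite{JR14a}. It is the counterpart for Nelson algebras of A.~Monteiro's construction of three-valued {\L}ukasiewicz algebras from monadic Boolean algebras \cite{Mont67}.

\begin{theorem} \label{Thm:Field}
For every Nelson algebra $\mathbb{A}$, there are a quasiorder $R$ on a set $U$ and a field $\mathcal{B}$ of subsets of $U$, closed under $^\DOWN$ and $^\UP$, such that
\[
\mathbb{A} \cong \{ \mathcal{A}(X) \mid X \in \mathcal{B} \}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Sendlewski}, we may assume that $\mathbb{A} = N_F(H)$. Let $Z$ be the set of prime filters of $H$, let $\sigma(a) = \{ z \in Z \mid a \in z\}$, and let $Z_F = \{ z \in Z \mid F \subseteq z\}$. For $C \subseteq Z$, let $C^\Box$ be the greatest up-set of $(Z,\subseteq)$ included in $C$. By the prime filter theorem, $\sigma$ is a lattice embedding,
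\[
(\sigma(a)' \cup \sigma(b))^\Box = \sigma(a \Rightarrow b),
\]
and $a \in F$ if and only if $Z_F \subseteq \sigma(a)$. Each $z \in Z_F$ contains $a$ or $\neg a$ for every $a$, so it is maximal in $Z$.

Let $\mathcal{C}$ be the field of subsets of $Z$ generated by $\sigma(H)$. Every $C \in \mathcal{C}$ is a finite intersection of sets $\sigma(a)' \cup \sigma(b)$, and hence $C^\Box \in \sigma(H)$. We define
\[
U = (Z \times \{0\}) \cup ((Z \setminus Z_F) \times \{1\}),
\qquad
(z,i) \, R \, (w,k) \iff z \subseteq w.
\]
Then $R$ is a quasiorder. The sets
\[
[C_0,C_1] = \{ (z,i) \in U \mid z \in C_i \},
\]
where $C_0,C_1 \in \mathcal{C}$ and $C_0 \cap Z_F = C_1 \cap Z_F$, form a field $\mathcal{B}$. The map $a \mapsto \widehat{a} = [\sigma(a),\sigma(a)]$ is an order-embedding of $H$ into $\mathcal{B}$.

Let $X = [C_0,C_1] \in \mathcal{B}$. All elements of $U$ with first coordinate $z$ lie in $X$ if and only if $z \in C_0 \cap C_1$, and they all lie outside $X$ if and only if $z \in C_0' \cap C_1'$. Therefore,
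\[
\mathcal{A}(X) = (\widehat{a}, U \setminus \widehat{b}),
\quad \mbox{where } \sigma(a) = (C_0 \cap C_1)^\Box \mbox{ and } \sigma(b) = (C_0' \cap C_1')^\Box.
\]
So $\mathcal{B}$ is closed under both approximations. Clearly $a \wedge b = 0$. The members of $Z_F$ are maximal, and $C_0$ and $C_1$ agree on $Z_F$. Hence $Z_F \subseteq \sigma(a) \cup \sigma(b)$ and $(a,b) \in N_F(H)$.

Conversely, if $(a,b) \in N_F(H)$, then $C_0 = \sigma(a)$ and $C_1 = \sigma(b)'$ agree on $Z_F$, and $\mathcal{A}([C_0,C_1]) = (\widehat{a}, U \setminus \widehat{b})$. Thus $(a,b) \mapsto (\widehat{a}, U \setminus \widehat{b})$ is the required isomorphism.
\end{proof}

\end{document}
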